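\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\begin{document}

\title[Bi-free Partial $S$- and $T$-Transforms]{A Short Proof of Multiplicativity for the \\ Bi-free Partial $S$- and $T$-Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voiculescu's theorems that the $2$-variables bi-free partial $S$- and $T$-transforms are multiplicative. Each transform is a quotient of two expectations, and for bi-free pairs the product of the quotients telescopes. The proof uses only the definition of bi-freeness.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Bi-freeness \cite{V1} is an independence relation for pairs made of a left and a right variable. In \cite{V3} Voiculescu attached to such a pair two functions $S_{a,b}(z,w)$ and $T_{a,b}(z,w)$. He proved that, for bi-free pairs $(a_1,b_1)$ and $(a_2,b_2)$, the first is multiplicative when one forms $(a_1a_2,b_1b_2)$ and the second when one forms $(a_1+a_2,b_1b_2)$.

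We know of two earlier proofs. The original one evaluates the two-variable moment series of the new pair in closed form. It combines Haagerup's factorization of resolvents \cite{H} with a formula from \cite{V2}, which comes from a sixteen-term expansion and the summation of a geometric series. The resulting rational identity is then rearranged into a product. The proof of Skoufranis \cite{S1}, extended to the operator-valued case in \cite{S2}, sums over bi-non-crossing partitions. It rests on the vanishing of mixed bi-free cumulants, the formula for cumulants of products and the combinatorial theory of the one-variable $S$-transform.

Here we show that the moment series of the new pair need not be evaluated. Each transform is a quotient of two expectations, and one can go from the denominator to the numerator in two steps, inserting first the variables of index $1$ and then those of index $2$. Each step multiplies the expectation by the transform of the corresponding pair. The remaining contribution is a common factor, whose value is never needed. The argument uses no cumulants and no norm estimates, and it does not assume the one-variable theorems of \cite{Va}, \cite{Vm}, which come out along the way.

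The telescoping is our contribution; its ingredients are adapted from earlier work and are proved here in full. The quotient formulas are implicit in the proof of \cite[Proposition~4.1]{V3}, and the one for $S$ is used by Huang and Wang \cite[\S2.3]{HW}. Lemma~2.1 is essentially the induction step in Voiculescu's computation of alternating centered moments \cite[\S2.2]{V2}. Lemmas~2.2 and 3.1 are one-sided forms of Haagerup's factorizations \cite{H}; see also \cite{L} for expansions of free resolvents in alternating words and for their history.

Section~1 fixes definitions and notation. Section~2 treats the $S$-transform and section~3 the $T$-transform. In section~4 the same lemmas are applied to the other two bi-free partial transforms.

\section{Preliminaries}
\label{sec1}

\subsection{Bi-freeness.}
\label{sec1.1} Let ${\mathcal A}$ be a unital complex algebra and $\varphi$ a linear functional on it with $\varphi(1)=1$. An element $x$ is {\em centered} if $\varphi(x)=0$.

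The free product of two vector spaces $E_k={\mathbb C}\xi\oplus E_k^\circ$, $k=1,2$, is
\[
E={\mathbb C}\xi\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2\ne\dots\ne i_n}E_{i_1}^\circ\otimes\dots\otimes E_{i_n}^\circ .
\]
We treat $\xi$ as the empty tensor, so that $\xi\otimes e=e\otimes\xi=e$. If $E(k)$ is the sum of ${\mathbb C}\xi$ and the summands with $i_1\ne k$, then $E=E_k\otimes E(k)$, and an operator $L$ on $E_k$ has the {\em left action} $L\otimes1$ on $E$. Its {\em right action} $1\otimes L$ is defined in the same way, by splitting off $E_k$ at the right end. The expectation of an operator $x$ on $E$ is the coefficient of $\xi$ in $x\xi$.

The pairs $(a_1,b_1)$, $(a_2,b_2)$ in $({\mathcal A},\varphi)$ are {\em bi-free} if their joint moments can be realized on such a space $E$, with $a_k$ the left action and $b_k$ the right action of operators on $E_k$ (\cite{V1}, \cite[\S1.1]{V2}).

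\subsection{Notations.}
\label{sec1.2} As in \cite{V3}, we write
\[
\begin{aligned}
\psi_a(t)&=\varphi((1-ta)^{-1})-1, & H_{a,b}(t,s)&=\varphi((1-ta)^{-1}(1-sb)^{-1}),\\
G_a(t)&=\varphi((t-a)^{-1}), & F_{a,b}(t,s)&=\varphi((t-a)^{-1}(1-sb)^{-1}).
\end{aligned}
\]
We also abbreviate
\[
\zeta=\frac{z}{1+z},\qquad \eta=\frac{w}{1+w}.
\]
The inverse of $G_a$ under composition is $K_a(z)=z^{-1}+R_a(z)$. If $\varphi(a)\ne0$, the inverse of $\psi_a$ is ${\mathcal X}_a(z)=\zeta S_a(z)$. Thus, for $c\in{\mathbb C}[[z]]$,
\begin{align}
\varphi((1-\zeta ca)^{-1})=1+z&\iff\varphi(a)\ne0\text{ and }c=S_a(z),\label{eqS}\\
\varphi((1-z(a-c))^{-1})=1&\iff c=R_a(z).\label{eqR}
\end{align}
Indeed, the equations on the left say that $\psi_a(\zeta c)=z$ and that $G_a(z^{-1}+c)=z$, and the first of these forces $\varphi(a)c(0)=1$.

\subsection{Formal power series.}
\label{sec1.3} We compute in ${\mathcal A}[[z,w]]$, applying $\varphi$ to each coefficient. Series with constant term $1$ are invertible there. This covers the analytic setting of \cite{V3} as well: if ${\mathcal A}$ is a Banach algebra and $\varphi$ is continuous, then $S_a$ and $R_a$ converge near $0$ by the inverse function theorem. So all the power series below converge near the origin, and our identities hold between holomorphic functions.

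\section{The partial bi-free $S$-transform}
\label{sec2}

\subsection{}
\label{sec2.1} From now on $(a_1,b_1)$ and $(a_2,b_2)$ are bi-free pairs in $({\mathcal A},\varphi)$. The following definition and theorem are those of \cite[\S2]{V3}.

\bigskip
\noindent
{\bf Definition 2.1.} For a pair $(a,b)$ with $\varphi(a)\ne0$ and $\varphi(b)\ne0$, put
\[
S_{a,b}(z,w)=\frac{z+1}{z}\,\frac{w+1}{w}\left(1-\frac{1+z+w}{H_{a,b}({\mathcal X}_a(z),{\mathcal X}_b(w))}\right).
\]

\bigskip
\noindent
{\bf Theorem 2.1.} {\em If $\varphi(a_k)\ne0$ and $\varphi(b_k)\ne0$ for $k=1,2$, then
\[
S_{a_1a_2,b_1b_2}(z,w)=S_{a_1,b_1}(z,w)S_{a_2,b_2}(z,w)
\]
as formal power series and, in the Banach algebra case, as holomorphic functions near $(0,0)$.}

\subsection{}
\label{sec2.2} We first write the transform as a quotient. Set
\[
\alpha=S_a(z)a,\quad U=(1-\zeta\alpha)^{-1},\qquad \beta=S_b(w)b,\quad V=(1-\eta\beta)^{-1}.
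\]
Then $H_{a,b}({\mathcal X}_a(z),{\mathcal X}_b(w))=\varphi(UV)$. By \eqref{eqS} we have $\varphi(U)=1+z$ and $\varphi(V)=1+w$, so
\[
\varphi(UV)-(1+z+w)=\varphi((U-1)(V-1))=\zeta\eta\,\varphi(U\alpha V\beta).
\]
Therefore
\begin{equation}
\label{quotS}
S_{a,b}=\frac{\varphi(U\alpha V\beta)}{\varphi(UV)}.
\end{equation}
The denominator has constant term $1$, so $S_{a,b}$ is a power series.

\subsection{}
\label{sec2.3} Bi-freeness will enter only through the next lemma. Let $P_k$ be the linear span of $1$ and of the alternating centered words in the left variables which do not end with the index $k$. These are the products
\[
x_m\cdots x_1,\qquad x_j\in{\mathbb C}[a_{i_j}],\quad\varphi(x_j)=0,\quad i_m\ne\dots\ne i_1\ne k.
\]
Define $Q_k$ in the same way, with $b_1,b_2$ in place of $a_1,a_2$.

\bigskip
\noindent
{\bf Lemma 2.1.} {\em If $p\in P_k$, $q\in Q_k$, $u\in{\mathbb C}[a_k]$ and $v\in{\mathbb C}[b_k]$, then
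\[
\varphi(pu\,qv)=\varphi(pq)\varphi(uv).
\]
In particular, $\varphi(pu)=\varphi(p)\varphi(u)$ and $\varphi(qv)=\varphi(q)\varphi(v)$.}

\bigskip
\noindent
{\bf {\em Proof.}} We may assume that the variables act on $E$ as in \ref{sec1.1}, and that $p=x_m\cdots x_1$ and $q=y_n\cdots y_1$ are words, possibly empty. A centered $x\in{\mathbb C}[a_i]$, applied to a tensor which does not begin with the index $i$, just attaches $x\xi\in E_i^\circ$ on the left. A centered $y\in{\mathbb C}[b_i]$ behaves likewise on the right. Since $v\xi\in E_k$, we get
\[
qv\xi=v\xi\otimes y_1\xi\otimes\dots\otimes y_n\xi=v\xi\otimes q\xi,\qquad q\xi\in E(k).
\]
Write $uv\xi=\varphi(uv)\xi+e$ with $e\in E_k^\circ$. As $u$ acts on the first factor of $E_k\otimes E(k)$,
\[
puqv\xi=p(uv\xi\otimes q\xi)=\varphi(uv)\,pq\xi+x_m\xi\otimes\dots\otimes x_1\xi\otimes e\otimes q\xi.
\]
The last term has no component along $\xi$.\qed

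\bigskip
By multilinearity, the lemma also holds for power series $p,q,u,v$ with coefficients in the respective spaces.

\subsection{}
\label{sec2.4} The resolvent of a product can be brought to the form $pu$ of Lemma~2.1 in two ways, one for each index.

\bigskip
\noindent
{\bf Lemma 2.2.} {\em Suppose $\varphi(a_k)\ne0$ for $k=1,2$, and set
\[
\alpha_k=S_{a_k}(z)a_k,\qquad U_k=(1-\zeta\alpha_k)^{-1},\qquad U=(1-\zeta\alpha_1\alpha_2)^{-1}.
\]
There are $p_k\in P_k[[z]]$ such that
\begin{equation}
\label{facU}
U=p_1U_1,\qquad U\alpha_1=p_2U_2.
\end{equation}
Moreover, $\varphi(a_1a_2)\ne0$ and $S_{a_1a_2}=S_{a_1}S_{a_2}$.}

\bigskip
\noindent
{\bf {\em Proof.}} By \eqref{eqS}, $\zeta\varphi(U_k\alpha_k)=\varphi(U_k)-1=z$, that is, $\varphi(U_k\alpha_k)=1+z=\varphi(U_k)$. So the coefficients of $x_k=U_k(\alpha_k-1)$ are centered elements of ${\mathbb C}[a_k]$.

Put $p_1=U(1-\zeta\alpha_1)$ and $p_2=U\alpha_1(1-\zeta\alpha_2)$, so that \eqref{facU} holds. Subtracting $1=U(1-\zeta\alpha_1\alpha_2)$ from each gives
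\[
p_1-1=\zeta U\alpha_1(\alpha_2-1)=\zeta p_2x_2,\qquad p_2-1=U(\alpha_1-1)=p_1x_1.
\]
Right multiplication by a centered element of ${\mathbb C}[a_k]$ maps $P_k$ into $P_{3-k}$. Hence, if the coefficients of $p_2$ of degree $<n$ lie in $P_2$, then those of $p_1$ of degree $\le n$ lie in $P_1$, and then those of $p_2$ of degree $\le n$ lie in $P_2$. By induction, $p_k\in P_k[[z]]$.

Lemma~2.1 now gives $\varphi(p_1)=1+\zeta\varphi(p_2)\varphi(x_2)=1$ and $\varphi(U)=\varphi(p_1)\varphi(U_1)=1+z$. By \eqref{eqS} this is the last assertion.\qed

\bigskip
The same proof applies to the right variables when $\varphi(b_k)\ne0$, $k=1,2$. With $\beta_k=S_{b_k}(w)b_k$, $V_k=(1-\eta\beta_k)^{-1}$ and $V=(1-\eta\beta_1\beta_2)^{-1}$, it gives $\varphi(b_1b_2)\ne0$, $S_{b_1b_2}=S_{b_1}S_{b_2}$ and
\begin{equation}
\label{facV}
V=q_1V_1,\qquad V\beta_1=q_2V_2,\qquad q_k\in Q_k[[w]].
\end{equation}

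\subsection{Proof of Theorem 2.1.}
\label{sec2.5} Let $C_k=\varphi(p_kq_k)$. By \eqref{facU}, \eqref{facV} and Lemma~2.1,
\[
\begin{aligned}
\varphi(UV)&=C_1\varphi(U_1V_1), & \varphi(U\alpha_1V\beta_1)&=C_1\varphi(U_1\alpha_1V_1\beta_1),\\
\varphi(U\alpha_1V\beta_1)&=C_2\varphi(U_2V_2), & \varphi(U\alpha_1\alpha_2V\beta_1\beta_2)&=C_2\varphi(U_2\alpha_2V_2\beta_2).
\end{aligned}
\]
By \eqref{quotS}, the second quantity in row $k$ is $S_{a_k,b_k}$ times the first. Hence
\[
\varphi(U\alpha_1\alpha_2V\beta_1\beta_2)=S_{a_2,b_2}\,\varphi(U\alpha_1V\beta_1)=S_{a_2,b_2}S_{a_1,b_1}\,\varphi(UV).
\]
Divide by $\varphi(UV)$. Since $\alpha_1\alpha_2=S_{a_1a_2}(z)a_1a_2$ and $\beta_1\beta_2=S_{b_1b_2}(w)b_1b_2$, the left-hand side becomes $S_{a_1a_2,b_1b_2}$, again by \eqref{quotS}.\qed

\section{The partial bi-free $T$-transform}
\label{sec3}

\subsection{}
\label{sec3.1} We now add the left variables, while still multiplying the right ones. The definition and theorem are those of \cite[\S3]{V3}.

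\bigskip
\noindent
{\bf Definition 3.1.} For a pair $(a,b)$ with $\varphi(b)\ne0$, put
\[
T_{a,b}(z,w)=\frac{w+1}{w}\left(1-\frac{z}{F_{a,b}(K_a(z),{\mathcal X}_b(w))}\right).
\]

\bigskip
\noindent
{\bf Theorem 3.1.} {\em If $\varphi(b_k)\ne0$ for $k=1,2$, then
\[
T_{a_1+a_2,b_1b_2}(z,w)=T_{a_1,b_1}(z,w)T_{a_2,b_2}(z,w)
\]
as formal power series and, in the Banach algebra case, as holomorphic functions near $(0,0)$.}

\subsection{}
\label{sec3.2} We keep the notation of section~\ref{sec2} for the right variables. A left variable is now shifted instead of rescaled:
\[
\alpha=a-R_a(z),\qquad U=(1-z\alpha)^{-1}=z^{-1}(K_a(z)-a)^{-1}.
\]
Then $F_{a,b}(K_a(z),{\mathcal X}_b(w))=z\varphi(UV)$. By \eqref{eqR} we have $\varphi(U)=1$, so $\varphi(UV)-1=\varphi(U(V-1))=\eta\,\varphi(UV\beta)$. Thus $T_{a,b}$ is the power series
\begin{equation}
\label{quotT}
T_{a,b}=\frac{\varphi(UV\beta)}{\varphi(UV)}.
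\end{equation}

\subsection{}
\label{sec3.3} Lemma~2.2 has the following additive counterpart.

\bigskip
\noindent
{\bf Lemma 3.1.} {\em Set
\[
\alpha_k=a_k-R_{a_k}(z),\quad U_k=(1-z\alpha_k)^{-1},\quad U=(1-z(\alpha_1+\alpha_2))^{-1}.
\]
There are $p_k\in P_k[[z]]$ such that $U=p_1U_1=p_2U_2$. Moreover, $R_{a_1+a_2}=R_{a_1}+R_{a_2}$.}

\bigskip
\noindent
{\bf {\em Proof.}} By \eqref{eqR}, the coefficients of $x_k=U_k\alpha_k=z^{-1}(U_k-1)$ are centered elements of ${\mathbb C}[a_k]$. Put $p_k=U(1-z\alpha_k)$. Subtracting $1=U(1-z\alpha_1-z\alpha_2)$ gives
\[
p_1-1=zU\alpha_2=zp_2x_2,\qquad p_2-1=zU\alpha_1=zp_1x_1.
\]
The induction in Lemma~2.2 shows that $p_k\in P_k[[z]]$. Then Lemma~2.1 gives $\varphi(p_1)=1$ and $\varphi(U)=\varphi(p_1)\varphi(U_1)=1$, and \eqref{eqR} yields the last assertion.\qed

\subsection{Proof of Theorem 3.1.}
\label{sec3.4} Take $p_k$ from Lemma~3.1 and $q_k$ from \eqref{facV}, and let $C_k=\varphi(p_kq_k)$. By Lemma~2.1,
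\[
\begin{aligned}
\varphi(UV)&=C_1\varphi(U_1V_1), &\qquad \varphi(UV\beta_1)&=C_1\varphi(U_1V_1\beta_1),\\
\varphi(UV\beta_1)&=C_2\varphi(U_2V_2), & \varphi(UV\beta_1\beta_2)&=C_2\varphi(U_2V_2\beta_2).
\end{aligned}
\]
Hence, by \eqref{quotT},
\[
\varphi(UV\beta_1\beta_2)=T_{a_2,b_2}\,\varphi(UV\beta_1)=T_{a_2,b_2}T_{a_1,b_1}\,\varphi(UV).
\]
Divide by $\varphi(UV)$. Since $\alpha_1+\alpha_2=a_1+a_2-R_{a_1+a_2}(z)$ and $\beta_1\beta_2=S_{b_1b_2}(w)b_1b_2$, the left-hand side becomes $T_{a_1+a_2,b_1b_2}$.\qed

\section{Concluding remarks}
\label{sec4}

\subsection{The partial $R$-transform.}
\label{sec4.1} Shift both variables as in \ref{sec3.2}, so that now $\beta=b-R_b(w)$ and $V=(1-w\beta)^{-1}$. The reduced partial $R$-transform of \cite[Remark~4.2]{V3} is
\[
{\tilde R}_{a,b}=1-\frac{zw}{\varphi((K_a(z)-a)^{-1}(K_b(w)-b)^{-1})}=\frac{w\,\varphi(UV\beta)}{\varphi(UV)}.
\]
For the pair $(a_1+a_2,b_1+b_2)$, Lemma~3.1 and its version for right variables give $U=p_kU_k$ and $V=q_kV_k$ for both $k$. By Lemma~2.1, $w\,\varphi(UV\beta_k)={\tilde R}_{a_k,b_k}\,\varphi(UV)$. Summing over $k$, we recover the additivity proved in \cite{V2}:
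\[
{\tilde R}_{a_1+a_2,b_1+b_2}={\tilde R}_{a_1,b_1}+{\tilde R}_{a_2,b_2}.
\]

\subsection{The opposite product.}
\label{sec4.2} In the notation of \ref{sec2.2}, the opposite partial $S$-transform of Huang and Wang \cite{HW} is
\[
S^{\mathrm{op}}_{a,b}=\frac{\eta}{\zeta}\cdot\frac{\varphi(UV)-1-w}{\varphi(UV)-1-z}=\frac{\varphi(U\alpha V)}{\varphi(UV\beta)},
\]
where the last denominator has constant term $1$. Consider $(a_1a_2,b_2b_1)$ under the hypotheses of Theorem~2.1. Then \eqref{facU} is unchanged, while \eqref{facV} becomes $V=q_2V_2$, $V\beta_2=q_1V_1$. Lemma~2.1, applied with $k=2$ and then with $k=1$, gives
\[
\varphi(U\alpha_1\alpha_2V)=S^{\mathrm{op}}_{a_2,b_2}\,\varphi(U\alpha_1V\beta_2)=S^{\mathrm{op}}_{a_2,b_2}S^{\mathrm{op}}_{a_1,b_1}\,\varphi(UV\beta_2\beta_1).
\]
This is the identity $S^{\mathrm{op}}_{a_1a_2,b_2b_1}=S^{\mathrm{op}}_{a_1,b_1}S^{\mathrm{op}}_{a_2,b_2}$ of \cite[Proposition~2.8]{HW} and \cite{S3}.

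\end{document}
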